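\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\H{{\cal H}}
\def\O{{\cal O}}
\def\D{{\cal D}}
\def\C{{\cal C}}
\def\E{{\cal E}}
\def\Jac{{\cal J}}
\def\s{\boldsymbol{s}}
\def\w{\boldsymbol{w}}
\def\Ric{\mathrm{Ric}}
\def\Ein{\mathrm{Ein}}
\def\dv{\mathrm{div}}
\def\len{\mathrm{len}}
\def\Cin{C_{\rm in}}
\def\Cout{C_{\rm out}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\par\vspace{4mm}}
\newenvironment{remark}{\noindent{\bf Remark.}}{\par\vspace{4mm}}

\begin{document}

\title{Stability of non-degenerate horizons and an area-angular momentum
inequality saturated by every Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
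In the Kerr family, the inequality $A\geq 8\pi|J|$ for stable horizons is
saturated only at extremality. We consider non-degenerate, asymptotically
flat, circular black holes surrounded by any matter obeying the weak energy
condition. We show that the horizon is strictly stable and that
$(8\pi J/A)^2\leq 1-4\kappa M$, where $\kappa$ is its surface gravity and $M$
its Komar mass. Every Kerr black hole gives equality, and equality forces the
horizon data to be those of Kerr. The proof replaces the null normals of
sections by twisting null fields, for which we establish a Willmore-type
inequality. We also show, in any dimension and with no further hypothesis,
that a non-evolving horizon of constant non-zero surface gravity is marginally
stable exactly when it has a minimal section.
\end{abstract}

\section{Introduction}

The sections of a Killing horizon are marginally outer trapped surfaces
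(MOTS), so each of them carries a stability operator with a real principal
eigenvalue \cite{AMS}. The sign of this eigenvalue decides whether the horizon
is subextremal in the sense of Booth and Fairhurst \cite{BF}. It also restricts
the rotation. Hennig, Ansorg and Cederbaum \cite{HAC} proved that the area and
angular momentum of a subextremal, stationary and axially symmetric black hole
satisfy $A>8\pi|J|$. The bound $A\geq8\pi|J|$ was then obtained for stable
minimal surfaces \cite{DR} and for stable MOTS \cite{JRD} in axial symmetry.

Mars \cite{Mars} studied these questions for non-evolving horizons, a class
which contains Killing and isolated horizons. For constant non-zero surface
gravity $\kappa$ he obtained two main results. The first is that a marginally
stable horizon has a section whose transversal null expansion integrates to
zero, and that this section is minimal under two additional orthogonality
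conditions. The second is that, in four dimensions and axial symmetry, a sign
condition on weighted integrals of that expansion implies $A\geq8\pi|J|$.

Later work has treated equality for degenerate horizons \cite{Jar}, has added
charges and a cosmological constant \cite{GJR,GRS,BK}, and has incorporated the
principal eigenvalue in area bounds \cite{Sen}. The inequalities involving $J$
in these papers all assume stability, and their model cases are extremal. For
a non-degenerate Kerr black hole they are strict, and they do not say how the
gap between $A$ and $8\pi|J|$ depends on $\kappa$.

Our purpose is to bound this gap sharply. We work with asymptotically flat
circular black holes (Definition \ref{cbh}), and the only assumption on the
matter is the weak energy condition. Let $\Omega$ be the angular velocity of
the horizon and let
\begin{equation}
M=\frac{\kappa A}{4\pi}+2\Omega J \label{Komar}
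\end{equation}
be its Komar mass. Our main result (Theorem \ref{main}) is that the horizon is
automatically strictly stable, that $A>8\pi|J|$, and that
\begin{equation}
\left(\frac{8\pi J}{A}\right)^2\leq 1-4\kappa M . \label{ineq}
\end{equation}
This is an equality for {\it every} Kerr black hole. Conversely, equality
determines the metric, rotation, surface gravity and angular velocity of the
horizon to be those of Kerr. For $J=0$, (\ref{ineq}) reduces to the bound
$\kappa^2A\leq\pi$ which Visser \cite{Visser} proved in spherical symmetry and
conjectured in general. Some global hypothesis is unavoidable in
(\ref{ineq}), because the scale of $\kappa$ is fixed at infinity. Along the
way we remove the orthogonality conditions from the first result of
\cite{Mars} (Theorem \ref{minimal}).

The main new step is to use transversal null fields which are not orthogonal
to any section, such as the ingoing principal null direction of Kerr. We prove
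that an integral of their expansion and twist is at least $16\pi$ (Theorem
\ref{Willmore}). This is an analogue of the Willmore-type inequalities of
Agostiniani, Fogagnolo and Mazzieri \cite{AFM} for non-negative Ricci
curvature, and of Borghini and Fogagnolo \cite{BoFo} for substatic manifolds.
A twisting congruence does not generate the boundary of a past set, so its
caustics cannot be discarded by the usual causal argument. We use instead a
shrinking family of convex regions in the space of orbits of the isometry
group. On the horizon we combine the resulting bound with the geodesic
convexity method of Schoen and Zhou \cite{SZ}, in the form used by Bryden and
Khuri \cite{BK}.

Section \ref{notation} fixes the notation and lists the results of \cite{Mars}
that we need. Section \ref{transversal} deals with minimal sections and
transversal null fields. Section \ref{geodesics} contains four lemmas on null
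geodesics, which are used in Section \ref{lower} to prove the Willmore-type
inequality. Inequality (\ref{ineq}) and its consequences are derived in
Section \ref{area}.

\section{Notation and basic results}
\label{notation}

All objects are smooth. The spacetime metric is $g=\la\,,\ra$, with connection
$\nabla$, Ricci tensor $\Ric$ and Einstein tensor $\Ein$. The null and weak
energy conditions state that $\Ein(Z,Z)\geq0$ for all null, respectively all
causal, vectors $Z$.

Let $\H\simeq\mathbb{R}\times S$ be a totally geodesic null hypersurface, with
$S$ closed and connected. Let $\ell$ be a complete, future directed null
normal tangent to the first factor. The pair $(\H,\ell)$ is a {\bf
non-evolving horizon} if the flow of $\ell$ preserves the connection induced
on $\H$. This is the case for a Killing horizon with $\ell$ the Killing field.
We always assume that the surface gravity, defined by
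$\nabla_\ell\ell=\kappa\ell$, is a non-zero constant.

A section $S$ has induced metric $h$ and a second null normal $k$ with
$\la\ell,k\ra=-2$, whose expansion is $\theta_k$. We put
\[
\s(Z)=-\tfrac12\la k,\nabla_Z\ell\ra,\qquad K=\tfrac12\mathrm{Scal}_h,\qquad
\mu=\tfrac12\Ein(\ell,k).
\]
Since $\Ein(\ell,\ell)=0$, the weak energy condition applied to
$\ell+\epsilon k$ gives $\mu\geq0$. For $f\in C^\infty(S)$, let $S[f]$ be the
section obtained by flowing each point a time $f$ along $\ell$. By
Proposition 2, Corollary 1 and Lemma 3 of \cite{Mars}, the stability operator
$L$ of $S$ and the expansions of $S$ and $S[f]$ satisfy
\begin{align}
L\psi&=-\triangle_h\psi+2\s(\nabla^h\psi)
 +\left(2\,\dv_h\s-\tfrac12\kappa\theta_k\right)\psi, \label{L}\\
\tfrac12\kappa\theta_k&=\mu-K+\dv_h\s+|\s|^2, \label{Einlk}\\
\theta_k[f]&=\theta_k+2\triangle_hf+2\kappa|\nabla^hf|^2+4\s(\nabla^hf).
\label{graph}
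\end{align}
The principal eigenvalue $\lambda_\H$ of $L$ is the same for all sections
\cite[Corollary 4]{Mars}. The horizon is strictly stable if $\lambda_\H>0$ and
marginally stable if $\lambda_\H=0$. The adjoint $L^*$ has a positive
eigenfunction, unique up to scale, and its eigenvalue is $\lambda_\H$
\cite{AMS}.

Suppose that $S$ is a two-sphere and that $h,\s,\mu$ are invariant under a
$2\pi$-periodic vector field $\eta$ on $S$. The angular momentum is then
\[
J=-\frac1{8\pi}\int_S\s(\eta).
\]
This sign is opposite to the one in \cite{Mars}, and gives $\Omega J\geq0$ in
Kerr. When $A=4\pi$ there are coordinates \cite{AEPV} in which
$\eta=\partial_\varphi$ and
\begin{equation}
h=\frac{dx^2}{P}+P\,d\varphi^2,\qquad x\in[-1,1],\qquad P(\pm1)=0,\qquad
P'(\pm1)=\mp2 . \label{h}
\end{equation}
The area element is $dx\,d\varphi$, the curvature is $K=-P''/2$, and
$\int_{-1}^1\s(\eta)\,dx=-4J$.

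\section{Transversal null fields on non-evolving horizons}
\label{transversal}

We begin with the null fields which are normal to a section.

\begin{theorem}
\label{minimal}
A non-evolving horizon of any dimension with constant $\kappa\neq0$ has a
section on which $\theta_k$ is constant. This section is unique up to the flow
of $\ell$, and on it $\theta_k=-2\lambda_\H/\kappa$. In particular, the horizon
is marginally stable if and only if it has a minimal section.
\end{theorem}

\begin{pf}
By (\ref{L}),
$L^*\psi=-\triangle_h\psi-2\s(\nabla^h\psi)-\frac12\kappa\theta_k\psi$.
Comparison with (\ref{graph}) yields
\[
L^*(e^{\kappa f})=-\tfrac12\kappa\,\theta_k[f]\,e^{\kappa f}.
\]
Hence $\theta_k[f]$ is constant precisely when $e^{\kappa f}$ is a positive
eigenfunction of $L^*$. This determines $f$ up to an additive constant, and
the eigenvalue is $\lambda_\H$. As $\theta_\ell=0$, a section is minimal if and
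only if $\theta_k=0$.
\end{pf}

\begin{remark}
Theorem 1 of \cite{Mars} builds its section from the eigenfunction of $L$.
Using $L^*$ is what makes the extra hypotheses unnecessary. A related use of
the stability operator to locate an extremal surface on a null hypersurface
appears in \cite{EW}.
\end{remark}

Now let $V$ be any vector field on $S$. Define
\[
\nu=\tfrac12k+V+\tfrac12|V|^2\ell
\]
on $S$ and extend it to $\H$ by the flow of $\ell$. This field is null and
$\la\nu,\ell\ra=-1$. It is normal to a section only when $V$ is a gradient.
Its {\bf expansion} $\theta_V$ is the trace of $\nabla\nu$ over the space of
vectors tangent to $\H$ and orthogonal to $\nu$.

\begin{lemma}
\label{expansion}
Let $\w=\s+\kappa V^\flat$. Then
$\kappa\theta_V=\mu-K+\dv_h\w+|\w|^2$.
\end{lemma}

\begin{pf}
Let $Z$ be tangent to $S$ and extend $Z$ and $V$ by the flow of $\ell$. The
field $\hat Z=Z+\la V,Z\ra\ell$ is orthogonal to $\nu$ and has the same norm as
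$Z$. From $\nabla_\ell Z=\nabla_Z\ell=\s(Z)\ell$ we get
\[
\nabla_{\hat Z}\hat Z=\nabla_ZZ+
\left(Z\la V,Z\ra+2\s(Z)\la V,Z\ra+\kappa\la V,Z\ra^2\right)\ell .
\]
Summing $-\la\nu,\nabla_{\hat Z}\hat Z\ra$ over an orthonormal frame of $S$
gives $\theta_V=\frac12\theta_k+\dv_hV+2\s(V)+\kappa|V|^2$. The claim follows
from (\ref{Einlk}).
\end{pf}

In axial symmetry this lets us prescribe both $\la V,\eta\ra$ and, up to a
constant, the expansion.

\begin{lemma}
\label{prescribe}
Let $S$ be an axially symmetric sphere with metric (\ref{h}). Let $v$ and
$\Theta$ be functions of $x$ with $v(\pm1)=0$, and let $\lambda$ be the lowest
eigenvalue of
\begin{equation}
-\triangle_h+K-\mu-\frac{(\s(\eta)+\kappa v)^2}{P}-\Theta . \label{Schr}
\end{equation}
Then there is an axially symmetric $V$ with $\la V,\eta\ra=v$ and
$-\kappa\theta_V=\Theta+\lambda$.
\end{lemma}

\begin{pf}
The positive eigenfunction $\psi$ is axially symmetric, since $\lambda$ is
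simple. Define $V$ by $\w=d\log\psi+(\s(\eta)+\kappa v)\,d\varphi$. This
one-form is smooth, and
$\dv_h\w+|\w|^2=\psi^{-1}\triangle_h\psi+(\s(\eta)+\kappa v)^2/P$. Now apply
Lemma \ref{expansion}.
\end{pf}

\section{Null geodesics outside a circular black hole}
\label{geodesics}

The following definition collects the usual assumptions on a non-degenerate
rotating black hole with surrounding matter. No field equation is imposed, and
the matter may extend to the horizon.

\begin{definition}
\label{cbh}
A {\bf circular black hole} is a four-dimensional spacetime with future
boundary $\H$ and commuting Killing fields $T,\eta$ such that:
\begin{itemize}
\item[(i)] The interior is $\mathbb{R}\times\Sigma$ with
$\Sigma=(0,\infty)\times\mathbb{S}^2$. Moreover $T=\partial_t$, the field
$\eta=\partial_\varphi$ is the standard rotation of $\mathbb{S}^2$, and
\[
g=-N^2dt^2+X(d\varphi-\omega\,dt)^2+q ,
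\]
where $N>0$ and $q$ is a Riemannian metric on the orbit space $\O=\Sigma/U(1)$.
\item[(ii)] $\H\simeq\mathbb{R}\times\mathbb{S}^2$ is a Killing horizon of
$\ell=T+\Omega\eta$, with $\Omega$ constant and constant surface gravity
$\kappa>0$. It has an $\eta$-invariant section $S$, and $N^2$ extends to a
defining function of $\H$. The functions $N,\omega$ and the metric
$q+Xd\varphi^2$ extend smoothly to $[0,\infty)\times\mathbb{S}^2$, with $N=0$,
$|dN|=\kappa$ and $\omega=\Omega$ on the boundary.
\item[(iii)] The end of $\Sigma$ has Cartesian coordinates, with $\eta$ the
rotation about the third axis, in which $g$ differs from the Minkowski metric
by $O_2(r^{-\gamma})$ for some $\gamma>0$.
\end{itemize}
\end{definition}

If we multiply $g$ by a constant and keep $T$ unit at infinity, the quantities
$\kappa\sqrt A$, $\Omega\sqrt A$ and $J/A$ do not change. In all proofs we
therefore take $A=4\pi$. Throughout this section we assume the null energy
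condition.

Let $W=N\sqrt X$ and $\Omega_\pm=\omega\pm N/\sqrt X$. Consider a null geodesic
whose affine tangent $p$ has $\la p,T\ra=-1$ and $\la p,\eta\ra=b\geq0$. The
projection of $p$ to $\O$ has $q$-norm $n_b$, where
\begin{equation}
n_b^2=\frac{(1-b\omega)^2}{N^2}-\frac{b^2}{X}
=\frac{(1-b\Omega_+)(1-b\Omega_-)}{N^2}. \label{nb}
\end{equation}
Let $\O_b=\{b\Omega_+<1\}$, with $\O_0=\O$. By the Maupertuis principle, the
projections of these null geodesics to $\O_b$ are exactly the geodesics of
\[
q_b=n_b^2\,q .
\]
For $b=0$ this metric extends smoothly by reflection across the axis, and the
axis is a geodesic.

Let $\gamma$ be a geodesic of $q_b$ which does not meet the axis. We
parametrize it by the affine parameter $u$ of its lift, in either direction,
and write a prime for $d/du$. The $q_b$-length element is $n_b^2\,du$. The
Killing field $Y=\eta+bT$ is orthogonal to $p$ and has norm $\rho=Wn_b$. Let
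$e$ be a $q$-unit normal to $\gamma$. Then $e_1=Y/\rho$ and $e_2=e$ form an
orthonormal frame of $p^\perp/p$, and we define $\alpha,\beta$ by
\[
\alpha=\rho'/\rho,\qquad e_1'=\beta e_2,\qquad e_2'=-\beta e_1 .
\]
If $\gamma_\tau$ is a deformation of $\gamma$ with normal velocity $\zeta e$,
we call $F=\rho\zeta$ its {\bf flux}. A dot denotes the derivative in $\tau$ at
$\gamma$.

\begin{lemma}
\label{Jacobi}
Let $\gamma_\tau$ have flux $F$, and let $b$ depend on $\tau$. The
$\tau$-derivative of the geodesic curvature of $\gamma_\tau$ in
$q_{b(\tau)}$, measured along $e$, is a positive multiple of
\begin{equation}
\Jac[F]=F''-2\alpha F'+\left(2\alpha^2+2\beta^2+\Ric(p,p)\right)F+2\beta\dot b .
\label{Jac}
\end{equation}
In particular, it is positive wherever $F>0$ and $2FF''>F'^2+\dot b^2$.
\end{lemma}

\begin{pf}
The derivative in question is a positive multiple of $F''$ plus terms linear
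in $F'$, $F$ and $\dot b$. Deformations through geodesics realize arbitrary
values of these three quantities at any given point. So it is enough to show
that such deformations satisfy $\Jac[F]=0$.

Lift the deformation to a family of null geodesics with Jacobi field $Z$. A
$\tau$-dependent time translation makes $\la Z,p\ra=0$, and then
$Z=\xi e_1+\zeta e_2$ modulo $p$. Differentiating $\la Y,p\ra$ in $\tau$ with
$Y$ fixed gives
\[
\dot b=\la Y,Z'\ra-\la Y',Z\ra=\rho\,(\xi'-\alpha\xi-2\beta\zeta).
\]
Write the Jacobi equation on $p^\perp/p$ as $Z''=-{\cal R}Z$, where ${\cal R}$
is symmetric with trace $\Ric(p,p)$. As $Y=\rho e_1$ is a Jacobi field,
${\cal R}_{11}=\beta^2-\alpha'-\alpha^2$ and
${\cal R}_{12}=-\beta'-2\alpha\beta$. The $e_2$ component of the equation for
$Z$ is therefore
\[
\zeta''+2\beta(\xi'-\alpha\xi)
+\left(\Ric(p,p)+\alpha'+\alpha^2-2\beta^2\right)\zeta=0 .
\]
Eliminating $\xi'-\alpha\xi$ and putting $\zeta=F/\rho$ gives $\Jac[F]=0$.
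The last statement follows from the identity
\[
\Jac[F]=F''-\frac{F'^2+\dot b^2}{2F}+2F\Big(\alpha-\frac{F'}{2F}\Big)^2
+2F\Big(\beta+\frac{\dot b}{2F}\Big)^2+\Ric(p,p)F ,
\]
which is the Raychaudhuri equation with twist.
\end{pf}

The metric $q_b$ degenerates on the boundary of $\O_b$. The next two lemmas
will keep us away from this boundary.

\begin{lemma}
\label{Harnack}
Suppose that the interior of $\gamma$ has no pair of conjugate points for
$q_b$. Parametrize $\gamma$ by $\sigma\in[0,\sigma_1]$ with
$d\sigma=\rho^2du$, and let $0<\sigma_0<\sigma_1/2$. Then the oscillation of
$\log\rho$ on $[\sigma_0,\sigma_1-\sigma_0]$ is at most
$\sqrt{\sigma_1/\sigma_0}$.
\end{lemma}

\begin{pf}
The equation $\Jac[F]=0$ with $\dot b=0$ has a solution which is positive in
the interior. In the parameter $\sigma$ it satisfies
$F_{\sigma\sigma}+2(\log\rho)_\sigma^2F\leq0$. Multiply by $f^2/F$, with $f$
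compactly supported in the interior, and integrate by parts. This gives
$2\int f^2(\log\rho)_\sigma^2\,d\sigma\leq\int f_\sigma^2\,d\sigma$. By
approximation we may take $f$ to vanish at the ends, to equal $1$ on
$[\sigma_0,\sigma_1-\sigma_0]$ and to be linear elsewhere. The integral of
$(\log\rho)_\sigma^2$ over that interval is then at most $1/\sigma_0$, and the
Cauchy-Schwarz inequality concludes the proof.
\end{pf}

\begin{lemma}
\label{maximum}
Let $\C\subset\O$ be a compact region which does not meet the axis. If
$\partial\C\subset\O_b$, then $\C\subset\O_b$.
\end{lemma}

\begin{pf}
Let $G$ be the Gram matrix of $(T,\eta)$ and let
$\triangle_Wf=W^{-1}\dv_q(W\nabla^qf)$. On the span of the Killing fields the
Ricci tensor is $-\frac12\triangle_WG+\frac12\nabla^qG\cdot G^{-1}\nabla^qG$.
Insert $G=X(d\varphi-\Omega_+dt)(d\varphi-\Omega_-dt)$ and evaluate on the null
vector $k_+=T+\Omega_+\eta$. The result is
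\[
\triangle_W\Omega_+=\frac{2|\nabla^q\Omega_+|^2}{\Omega_+-\Omega_-}
+\frac{\Ric(k_+,k_+)}{W}\geq0 .
\]
Thus $\Omega_+$ attains its maximum over $\C$ on $\partial\C$.
\end{pf}

\begin{remark}
At critical points of $\Omega_+$ this identity is known from the study of
light rings \cite{DS,CBH}.
\end{remark}

It remains to describe the geodesics near the horizon and near infinity. Let
$\Cin=\{N=\epsilon\}$ and $\Cout=\{r=r_1\}$, with $\epsilon$ small and $r_1$
large. Together with two segments of the axis, these curves bound a closed
disc $\D\subset\O$. On $\Cout$ we use the polar angle $\vartheta$.

Fix $\delta>0$, a number $b_1\geq0$ with $\Omega b_1<1$, and small
neighbourhoods of the poles of the horizon. For $0<b\leq b_1$, the {\bf
admissible arcs} are the part of $\Cin$ outside these neighbourhoods and the
part of $\Cout$ where $\delta\leq\vartheta\leq\pi-\delta$. For $b=0$ they are
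the whole curves. A {\bf crossing geodesic} is a geodesic of $q_b$ in $\D$
which runs from the inner admissible arc to the outer one. We parametrize it
outwards. We denote by $\chi$ the Euclidean angle between its final tangent and
the direction $\vartheta=0$, in the half-plane with polar coordinates
$(r,\vartheta)$.

\begin{lemma}
\label{ends}
The following statements hold as $\epsilon\to0$ and $r_1\to\infty$, uniformly
in $b\in[0,b_1]$ and in the geodesic.
\begin{itemize}
\item[(i)] The admissible arcs lie in $\O_b$. They are strictly convex for
$q_b$ as part of the boundary of $\D$.
\item[(ii)] A crossing geodesic meets both arcs at an angle $\pi/2+o(1)$.
\item[(iii)] Let a crossing geodesic end at $\vartheta\in[\delta,\pi-\delta]$,
and deform it with flux $F>0$, keeping the endpoint on $\Cout$. If $e$ points
towards increasing $\vartheta$, then at the endpoint
\[
\frac{d}{d\tau}(1-\cos\chi)\leq(1+o(1))\frac{F'^2}{4F}.
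\]
If $e$ points the other way, the same bound holds for $1+\cos\chi$.
\end{itemize}
\end{lemma}

\begin{pf}
Near a point of the inner arc, choose coordinates $(N,y)$ in which
$q=\kappa^{-2}dN^2+dy^2$ at the nearby boundary point, and dilate them by
$1/\epsilon$. By (\ref{nb}), $q_b$ converges locally in $C^2$ to the hyperbolic
metric $(1-b\Omega)^2(\kappa^{-2}dN^2+dy^2)/N^2$, and $\D$ converges to the
horoball $N\geq1$. A horoball is strictly convex. Moreover, a geodesic which
starts on its boundary and is not normal to it leaves the horoball after a
finite length. This proves (i) and (ii) for $\Cin$.

Near $\Cout$, dilate the spacetime coordinates by $1/r_1$ and divide the metric
by $r_1^2$. Then $g$ converges to the Minkowski metric, locally in $C^2$ on
$r>0$. Near the admissible arc, $q_b$ converges to the Euclidean metric and
$\rho$ to $r\sin\vartheta$. This gives (i). A straight line which reaches the
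unit sphere in a non-radial direction leaves the unit ball, when traced
backwards, without meeting the origin. Hence the lift of a crossing geodesic is
almost radial at $\Cout$, which gives (ii).

In particular, at the endpoint we have $\chi=\vartheta+o(1)$,
$\rho=(1+o(1))r_1\sin\vartheta$ and $\alpha=(1+o(1))/r_1$. The derivative
$\dot\chi$ is linear in $\zeta$ and $\zeta'$, and it equals $\zeta'$ in the
Euclidean limit. So $\dot\chi=(1+o(1))\zeta'+o(1)\zeta/r_1$. Inserting
$\zeta=F/\rho$,
\[
\sin\chi\;\dot\chi=c_1\frac{F'}{r_1}-c_2\frac{F}{r_1^2}
\leq\frac{c_1^2}{c_2}\frac{F'^2}{4F},\qquad c_1,c_2=1+o(1).
\]
The case of the opposite normal is symmetric.
\end{pf}

\section{A lower bound for the expansion and twist}
\label{lower}

Let $V$ be an axially symmetric vector field on $S$ and let $v=\la V,\eta\ra$.
The energy of the associated null field is
\[
E=-\la\nu,T\ra=1+\Omega v .
\]
Its twist is $\mathrm{curl}\,V$, which equals $\pm v'$ in the coordinates
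(\ref{h}). We write $\theta_V^-=\max(-\theta_V,0)$.

\begin{theorem}
\label{Willmore}
Consider a circular black hole satisfying the null energy condition. Suppose
that $v$ is an even function of $x$ which is monotone on $[0,1]$, and that
$E>0$. Then
\begin{equation}
\int_S\frac{(\theta_V^-)^2+(\mathrm{curl}\,V)^2}{E^3}\geq16\pi . \label{W}
\end{equation}
\end{theorem}

The idea of the proof is as follows. Suppose that (\ref{W}) fails. We move two
crossing geodesics with a common value of $b$ from the two halves of the axis
towards each other. The energy condition allows us to do so in such a way that
their final directions stay apart, and we reach a contradiction when their
initial points meet.

\vspace{4mm}
\begin{pf}
Reversing $\eta$ if necessary, we may assume $v\geq0$. We may also assume that
$v$ vanishes near the poles. Indeed, keep the part of $V$ orthogonal to $\eta$
and replace $v$ by $f_i(v)$. Here $f_i$ vanishes near $0$, $0\leq f_i(v)\leq v$,
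$0\leq f_i'\leq2$, and $f_i'\to1$ on $(0,\infty)$. By Lemma \ref{expansion} and
dominated convergence, the integrals (\ref{W}) converge to the original one.

Put $b(x)=v/E$. This function is even, non-decreasing on $[-1,0]$, and
satisfies $\Omega b<1$. We take $b_1=b(0)$, and we choose the neighbourhoods of
the poles in Lemma \ref{ends} well inside the set where $b=0$. We orient $x$ so
that $x=-1$ corresponds to $\vartheta=0$.

\vspace{2mm}
\noindent{\it Step 1: choice of constants.}
The null geodesics through $\H$ with tangent $p=\nu/E$ form a congruence near
$\H$, invariant under $T$ and $\eta$. Followed to the past, they project to a
family of curves labelled by $x$, which we call reference rays. The ray $x$ is
a geodesic of $q_{b(x)}$. The flux of this family is
$F=|\mathrm{vol}(T,\eta,p,\partial_x)|$, and $F'/F=-\dv\,p$. On $\H$ we may
replace $T$ by $\ell$ in this expression, so
\[
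F_\H=\frac1E,\qquad F'_\H=-\frac{\theta_V}{E^2},\qquad
\frac{db}{dx}=\frac{1}{E^2}\frac{dv}{dx}.
\]
Thus (\ref{W}) is equivalent to
\[
\int_{-1}^1\frac{\max(F_\H',0)^2+(db/dx)^2}{4F_\H}\,dx\geq2 .
\]
Suppose that this is false. Then there are $\delta\in(0,\pi/4)$ and smooth
functions $F_1,B$ on $[-1,1]$ such that
\begin{gather}
F_1>\max(F'_\H,0),\qquad 4F_\H B>F_1^2+(db/dx)^2, \label{choice}\\
2(1-\cos2\delta)+(1+\delta)\int_{-1}^1B\,dx<2 . \label{budget}
\end{gather}

For small $\epsilon$ the reference rays cross $\Cin$ transversally, and we use
their label $x$ as coordinate on $\Cin$. Their values of $F$ and $F'$ on $\Cin$
converge uniformly to $F_\H$ and $F'_\H$. Take now any crossing geodesic of
$q_{b(x)}$ which starts at the point $x$. Moving its initial point at unit rate
in $x$ produces the initial flux
\[
F_0=Wn_b\,|\partial_x|_q\sin(\text{angle with }\Cin).
\]
By Lemma \ref{ends}(ii), $F_0\geq(1-o(1))F_\H(x)$. We can therefore fix
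$\epsilon$ and $r_1$ so that Lemma \ref{ends}(i) holds, and so that:
\begin{itemize}
\item[(a)] $F_1(x)$ exceeds the value of $F'$ for the reference rays on $\Cin$;
\item[(b)] $4F_0B(x)>F_1(x)^2+(db/dx)^2$ for all such geodesics;
\item[(c)] crossing geodesics meet the arcs at angles between $\pi/4$ and
$3\pi/4$, $|\chi-\vartheta|<\delta/2$ at their endpoints, and the factor in
Lemma \ref{ends}(iii) is at most $1+\delta$.
\end{itemize}

\noindent{\it Step 2: good pairs.}
Let $\tau_0>-1$ be close to $-1$, so that $b(\tau_0)=0$. The disc $\D$ is convex
for $q_0$. Join the points $x=\tau_0$ and $x=-\tau_0$ of $\Cin$ to the points
$\vartheta=\delta$ and $\vartheta=\pi-\delta$ of $\Cout$, respectively, by
shortest curves in $\D$. These curves are geodesics. They do not meet the axis,
because the axis is itself a geodesic.

They are also disjoint. Indeed, their endpoints do not interlace on
$\partial\D$, so if they met they would cross at least twice, and this is
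impossible for minimizers. Let $\C_0$ be the compact region between them.

For $\tau\in[\tau_0,0]$, a {\bf good pair} consists of two disjoint simple
crossing geodesics $\gamma^-,\gamma^+$ of $q_{b(\tau)}$, starting at $x=\tau$
and $x=-\tau$. We require that they have no conjugate points in their
interiors, and that the closed region $\C$ between them lies in
$\C_0\cap\O_{b(\tau)}$. We also require the following three conditions.
\begin{itemize}
\item[(G1)] The initial direction of $\gamma^-$ is that of the reference ray at
the same point, or is tilted from it towards increasing $x$. The same holds for
$\gamma^+$ with decreasing $x$.
\item[(G2)] The final directions satisfy
\begin{align*}
1-\cos\chi^-&\leq1-\cos2\delta+(1+\delta)\textstyle\int_{-1}^{\tau}B\,dx,\\
1+\cos\chi^+&\leq1-\cos2\delta+(1+\delta)\textstyle\int_{-\tau}^{1}B\,dx .
\end{align*}
\item[(G3)] The $q_{b(\tau)}$-lengths and the final polar angles satisfy
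\[
\log(1+\len\,\gamma^-)\leq C(2+\tau+\vartheta^-),\qquad
\log(1+\len\,\gamma^+)\leq C(2+\tau+\pi-\vartheta^+).
\]
\end{itemize}
The constant $C$ will be chosen large in terms of $\C_0$ and the function $b$.
Note that (G2) and (\ref{budget}) imply
\begin{equation}
\chi^-<\chi^+ . \label{apart}
\end{equation}

The two minimizers above form a good pair at $\tau_0$, provided $\tau_0$ is
close enough to $-1$. Condition (G2) follows from (c), and (G3) holds for large
$C$. For (G1), let $\tau_0\to-1$. The reference ray then becomes tangent to the
axis. On the other hand, every limit of the minimizers joins the pole to
$\vartheta=\delta$, so it makes a positive angle with the axis. The other pole
is treated in the same way.

\vspace{2mm}
\noindent{\it Step 3: a good pair at $\tau<0$ yields one at some larger
parameter.}
We describe the construction for $\gamma^-$. The one for $\gamma^+$ is its
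mirror image, with $F_1$ and $B$ evaluated at $-\tau$. Let $e$ point into $\C$
and let $u=0$ on $\Cin$. Deform $\gamma^-$ through curves $\Gamma^-_{\bar\tau}$
which start at $x=\bar\tau$, end on $\Cout$, and have flux
\[
F(u)=F_0+F_1(\tau)\,u+B(\tau)\,u^2
\]
at $\bar\tau=\tau$. This function is positive, and by (b)
\[
2FF''-F'^2=4F_0B-F_1^2>\dot b^2,\qquad \frac{F'^2}{4F}<B .
\]
Let $\bar\tau>\tau$ be close to $\tau$. Then $\C\subset\O_{b(\bar\tau)}$, and
the curves $\Gamma^\pm_{\bar\tau}$ are simple, disjoint and contained in $\C$.
By Lemmas \ref{Jacobi} and \ref{ends}(i), the region $\bar\C$ between them is a
disc with four strictly convex sides for $q_{b(\bar\tau)}$. Its corners have
angles smaller than $\pi$.

We claim that $\Gamma^-_{\bar\tau}$ satisfies (G1)--(G3) at $\bar\tau$. If
$\gamma^-$ is strictly tilted, (G1) persists by continuity. Otherwise
$\gamma^-$ is the reference ray. The deformation and the reference family then
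have the same initial points, and by (a) the deformation has the larger value
of $\zeta'(0)$. So it turns faster towards $e$, and (G1) follows. Condition
(G2) follows from Lemma \ref{ends}(iii), (c) and $F'^2/4F<B$.

For (G3), observe that on $\O_b$ with $b\geq0$,
\[
2\,\partial_b\log n_b=-\frac{\Omega_+}{1-b\Omega_+}-\frac{\Omega_-}{1-b\Omega_-}
\leq|\Omega_+|+|\Omega_-| .
\]
The right-hand side is bounded on $\C_0$, and $n_b$ is bounded above there. As
$\dot b\geq0$ and $\dot\vartheta^->0$, the first variation of length gives
\[
\frac{d}{d\bar\tau}\len\,\Gamma^-_{\bar\tau}\Big|_{\bar\tau=\tau}
\leq C'\left(1+\dot\vartheta^-+\len\,\gamma^-\right),
\]
where $C'$ depends only on $\C_0$ and the function $b$. So (G3) persists if
$C>C'$.

Now replace each $\Gamma^\pm_{\bar\tau}$ by a shortest curve in $\bar\C$ with
the same endpoints. By convexity these curves are simple geodesics which meet
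$\partial\bar\C$ only at their ends. They have no interior conjugate points,
and they are disjoint by the argument of Step 2. Each of them leaves its
initial point, and reaches its final point, from inside $\bar\C$. Hence the
replacement tilts the initial directions further as required in (G1),
decreases $\chi^-$, increases $\chi^+$, and shortens the curves. We obtain a
good pair at $\bar\tau$.

\vspace{2mm}
\noindent{\it Step 4: passage to the limit.}
Let $\tau_*\leq0$ be the supremum of the parameters admitting a good pair, and
take good pairs at $\tau_i\to\tau_*$. Their lengths are bounded by (G3). The
function $W$ is bounded above and away from zero on $\C_0$, and $d\sigma$ is
$W^2$ times the length element. So the numbers $\sigma_1$ of Lemma
\ref{Harnack} are bounded as well.

Near the admissible arcs $n_b$ has a uniform positive lower bound. Thus $\rho$
is bounded away from zero on initial and final segments of a fixed
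$\sigma$-length. By Lemma \ref{Harnack}, $\rho$ and $n_b$ are then bounded away
from zero along the whole curves. A subsequence therefore converges smoothly
to two crossing geodesics $\gamma^\pm$ of $q_{b(\tau_*)}$, contained in
$\C_0\cap\O_{b(\tau_*)}$.

The limits satisfy (G1)--(G3), and hence (\ref{apart}). They have no interior
conjugate points, since a direction of negative second variation would persist
along the sequence. By Lemma \ref{ends}(i) they meet $\Cin$ and $\Cout$ only at
their ends. They are simple, because a limit of simple curves has no
transversal self-intersection and a geodesic tangent to itself is closed.

We show that $\gamma^-$ and $\gamma^+$ are disjoint. They are nowhere tangent,
for otherwise they would coincide, contrary to (\ref{apart}). Being limits of
disjoint curves, they have no transversal intersection in their interiors. If
they had the same final point, their order would force $\chi^-\geq\chi^+$,
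again contrary to (\ref{apart}). If they had the same initial point, then
$\tau_*=0$. In that case (G1) and their order would make both of them tangent
to the reference ray $x=0$, which we have excluded.

Hence they are disjoint, and in particular $\tau_*<0$. The boundary of the
region between them lies in $\O_{b(\tau_*)}$, so the whole region does by Lemma
\ref{maximum}. They form a good pair at $\tau_*$, and Step 3 contradicts the
definition of $\tau_*$.
\end{pf}

Two consequences need only the null energy condition.

\begin{corollary}
\label{stable}
The horizon of a circular black hole satisfying the null energy condition is
strictly stable, and $\Omega^2A<4\pi$.
\end{corollary}

\begin{pf}
Let $f$ be the function of Theorem \ref{minimal}. It is axially symmetric
because the principal eigenfunction of $L^*$ is. For $V=\nabla^hf$ we have
$v=0$ and $\theta_V=-\lambda_\H/\kappa$. If $\lambda_\H\leq0$, the left-hand
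side of (\ref{W}) would vanish.

For the second claim let $\Omega\neq0$, and define $v$ by
$E=(1+d^2)/(x^2+d^2)$ with $d>0$. As $d\to0$, the integral of
$(\s(\eta)+\kappa v)^2/P$ diverges. Testing with a constant shows that, for
small $d$, the operator (\ref{Schr}) with $\Theta=0$ has $\lambda<0$. Lemma
\ref{prescribe} then provides $V$ with $\theta_V>0$. Since
$|(E^{-1/2})'|<1$, inequality (\ref{W}) gives
\[
16\pi\leq\frac{8\pi}{\Omega^2}\int_{-1}^1\left((E^{-1/2})'\right)^2dx
<\frac{16\pi}{\Omega^2}.
\]
\end{pf}

\begin{remark}
The second bound says that $|\Omega|$ times the area radius is less than the
speed of light. It is not the bound proposed by Herdeiro and Radu \cite{HR},
which uses a circumferential radius. We do not claim that it is optimal.
\end{remark}

\section{Area and angular momentum}
\label{area}

We now choose $V$ by comparison with Kerr. For $0\leq a\leq r_+$ with
$r_+^2+a^2=1$, define
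\begin{gather*}
U=r_+^2+a^2x^2,\qquad P_0=\frac{1-x^2}{U},\qquad m_0=\frac{a\,r_+(1-x^2)}{U^2},\\
\Theta_0=\frac{r_+^2-a^2}{U^2},\qquad \kappa_0=\frac{r_+^2-a^2}{2r_+}.
\end{gather*}
The Kerr horizon with parameters $(r_+,a)$ has area $4\pi$ and metric (\ref{h})
with $P=P_0$. Its surface gravity is $\kappa_0$, its angular velocity is $a$,
and $8\pi J/A=a/r_+$. We shall need the identity
\begin{equation}
\int_{-1}^1(m_0+\kappa_0aP_0)\,dx=\frac{2a}{r_+}. \label{Jid}
\end{equation}
It holds because the integrand is the derivative of
$\frac{ax}{2r_+U}\left(2+(r_+^2-a^2)(1-x^2)\right)$.

\begin{lemma}
\label{convex}
Let $h$ be any metric (\ref{h}) and let $\mu\geq0$. Let $m$ be a function of
$x$ with $m(\pm1)=0$ and $\int m\,dx=\int m_0\,dx$. Then the lowest eigenvalue
$\lambda$ of
\[
-\triangle_h+K-\mu-m^2/P-\Theta_0
\]
is non-positive. If $a<r_+$ and $\lambda=0$, then $P=P_0$, $m=m_0$ and $\mu=0$.
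\end{lemma}

\begin{pf}
Let $Q=2\int_{-1}^xm$. Regard $\Psi=(P,Q)$ as a curve in the hyperbolic plane
with metric $(dP^2+dQ^2)/P^2$, and put
\[
\E(\Psi)=(1-x^2)\left(\frac{P'^2+Q'^2}{4P^2}+\frac{\Theta_0}{P}\right).
\]
Take the test function $\psi=\sqrt{(1-x^2)/P}$, which equals $1$ at the poles.
Using $K=-P''/2$ and one integration by parts,
\begin{equation}
\frac1{2\pi}\int_S\left(|\nabla^h\psi|^2+\Big(K-\frac{m^2}{P}-\Theta_0\Big)\psi^2\right)
=2-\int_{-1}^1\left(\E(\Psi)-\frac{x^2}{1-x^2}\right)dx . \label{test}
\end{equation}
Let $\Psi_0=(P_0,Q_0)$ correspond to $P_0$ and $m_0$. For these data
$\psi=\sqrt U$, and direct substitution shows that
$-\triangle_h+K-m_0^2/P_0-\Theta_0$ annihilates it. So (\ref{test}) vanishes for
$\Psi_0$, and in general it equals $-\int(\E(\Psi)-\E(\Psi_0))\,dx$.

We have $(1-x^2)Q_0'/P_0^2=2ar_+$ and $(1-x^2)P_0'/(2P_0)=-x/U$. From this one
checks that $\Psi_0$ solves the Euler-Lagrange equations of $\E$, namely
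\[
\left(\frac{(1-x^2)Q'}{P^2}\right)'=0,\qquad
\left(\frac{(1-x^2)P'}{2P}\right)'=-(1-x^2)\left(\frac{Q'^2}{2P^2}+\frac{\Theta_0}{P}\right).
\]
For each $x$, let $\Psi_\sigma(x)$, $\sigma\in[0,1]$, be the geodesic from
$\Psi_0(x)$ to $\Psi(x)$, and let $Z(x)$ be its initial velocity. The function
$|\Psi_\sigma'|^2$ is convex in $\sigma$, being the squared norm of a Jacobi
field in negative curvature. The Hessian of $1/P$ is $1/P$ times the hyperbolic
metric. Hence $\E(\Psi_\sigma)$ is convex in $\sigma$ for each $x$, and the
Euler-Lagrange equations give
\[
\E(\Psi)-\E(\Psi_0)\geq\partial_\sigma\E(\Psi_\sigma)\big|_{\sigma=0}
=\tfrac12\left((1-x^2)\la\Psi_0',Z\ra\right)' ,
\]
with the hyperbolic inner product. If $a<r_+$, the inequality is strict
wherever $\Psi\neq\Psi_0$.

At both poles $P-P_0$ and $Q-Q_0$ are $O((1-x^2)^2)$. For $Q$ at $x=1$ this uses
the equality of the integrals of $m$ and $m_0$. Therefore $|Z|\to0$ at the
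poles, while $(1-x^2)|\Psi_0'|$ stays bounded. There is no boundary term, so
(\ref{test}) is non-positive. Since $\mu\geq0$, both claims follow.
\end{pf}

The second ingredient is elementary.

\begin{lemma}
\label{calculus}
If $c>-1/2$ and $D=1+c(1-x^2)$, then
$\int_0^1D^{-3}dx\leq(1+2c)^{-1}$, with equality only for $c=0$.
\end{lemma}

\begin{pf}
Let $I_n=\int_0^1D^{-n}dx$. Integrating the derivatives of $x/D$ and $x/D^2$
gives $2(1+c)I_2=1+I_1$ and $4(1+c)I_3=1+3I_2$. Moreover
$I_1=1-\frac23c+c^2\int_0^1(1-x^2)^2D^{-1}dx$, and $(1-x^2)/D\leq1/(1+c)$.
Hence
\[
8(1+c)^2I_3=5+2c+3I_1\leq8+\frac{2c^2}{1+c}\leq8+\frac{8c^2}{1+2c}
=\frac{8(1+c)^2}{1+2c}.
\]
The second inequality is strict for $c\neq0$.
\end{pf}

\begin{theorem}
\label{main}
Consider a circular black hole satisfying the weak energy condition, with $M$
given by (\ref{Komar}). Then its horizon is strictly stable, $8\pi|J|<A$, and
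\[
\left(\frac{8\pi J}{A}\right)^2\leq1-4\kappa M .
\]
Equality holds if and only if $\kappa$ and $\Omega$ have the values of the Kerr
black hole with the same $A$ and $J$. In that case, on any axially symmetric
section,
\begin{itemize}
\item[(i)] the metric $h$ is that of this Kerr horizon;
\item[(ii)] the function $\s(\eta)$ is that of this Kerr horizon;
\item[(iii)] $\Ein(\ell,k)=0$.
\end{itemize}
\end{theorem}

\begin{pf}
Strict stability is part of Corollary \ref{stable}. Take $A=4\pi$, and reverse
$\eta$ if necessary so that $j=8\pi J/A=2J$ is non-negative. Then
$M=\kappa+\Omega j$ and $\int\s(\eta)\,dx=-2j$.

Suppose first that $j\geq1$. Take $a=r_+$, so that $\Theta_0=0$ and
$\kappa_0=0$. By (\ref{Jid}), Lemma \ref{convex} applies to $m=-\s(\eta)/j$.
Since $m^2\leq\s(\eta)^2$, the operator (\ref{Schr}) with $v=\Theta=0$ has
$\lambda\leq0$. Lemma \ref{prescribe} gives a field $V$ with $v=0$ and
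$\theta_V\geq0$, which contradicts Theorem \ref{Willmore}. Hence $j<1$.

Now choose $a/r_+=j$ and define
\[
z=\frac{\kappa}{\kappa_0},\qquad c=\frac{a\Omega}{z}-a^2 .
\]
Then
\begin{equation}
z^2(1+2c)=(r_+^2-a^2)z^2+2a\Omega z=\frac{4\kappa M}{1-j^2}, \label{translate}
\end{equation}
so we must prove $z^2(1+2c)\leq1$. This is clear if $c\leq-1/2$, and we assume
$c>-1/2$. Put
\[
v=\frac{aP_0}{z}.
\]
With $D$ as in Lemma \ref{calculus}, we have $v'=-2ax/(zU^2)$ and $E=D/U>0$.
Thus $v$ satisfies the hypotheses of Theorem \ref{Willmore}.

By (\ref{Jid}), the function $m=-\s(\eta)-\kappa v=-\s(\eta)-\kappa_0aP_0$ has
the same integral as $m_0$. Lemmas \ref{convex} and \ref{prescribe} then provide
a field $V$ with $\la V,\eta\ra=v$ and $-\kappa\theta_V=\Theta_0+\lambda$, where
$\lambda\leq0$. Consequently $\theta_V^-\leq\Theta_0/\kappa=2r_+/(zU^2)$, and
\[
\frac{(\theta_V^-)^2+v'^2}{E^3}\leq\frac{4(r_+^2+a^2x^2)}{z^2U^4}\,\frac{U^3}{D^3}
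=\frac{4}{z^2D^3}.
\]
Theorem \ref{Willmore} and Lemma \ref{calculus} now yield
\begin{equation}
z^2\leq\int_0^1\frac{dx}{D^3}\leq\frac1{1+2c}, \label{final}
\end{equation}
which proves the inequality.

If $\kappa=\kappa_0$ and $\Omega=a$, then $z=1$ and $c=0$, so equality holds by
(\ref{translate}). Conversely, suppose that equality holds. Then $c>-1/2$, and
both inequalities in (\ref{final}) are equalities. The second gives $c=0$ and
$z=1$, that is, $\kappa=\kappa_0$ and $a\Omega=a^2$. The first gives
$\lambda=0$, because $\Theta_0>0$. By Lemma \ref{convex},
\[
P=P_0,\qquad \s(\eta)=-m_0-\kappa_0aP_0,\qquad \mu=0 .
\]
These formulae apply in particular to Kerr itself, so (i)--(iii) follow.

If $a\neq0$ we also have $\Omega=a$. If $a=0$, then $K=1$, $\s(\eta)=0$ and
$\kappa=1/2$. In this case take $v=d\,(1-x^2)$ and $\w=\kappa v\,d\varphi$, with
$d$ a small constant. Lemma \ref{expansion} gives $\theta_V=-2+O(d^2)$, so the
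integral in (\ref{W}) equals $16\pi(1-2d\,\Omega+O(d^2))$. As $d$ may have
either sign, Theorem \ref{Willmore} forces $\Omega=0$.
\end{pf}

\begin{remark}
In Kerr, the field used in this proof is the ingoing principal null direction.
It is geodesic and shear-free, and the integrand in (\ref{W}) is identically
equal to $16\pi/A$. Thus Theorem \ref{Willmore} is also sharp at every spin.
\end{remark}

The theorem gives a lower bound for the area in terms of the Komar mass, and a
comparison of temperatures with Kerr.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}:
\begin{itemize}
\item[(i)] $\displaystyle A\geq\frac{16\pi M^2}{1+4M^2\Omega^2}$, with equality
for every Kerr black hole.
\item[(ii)] Let $\kappa_{\rm K}$ and $\Omega_{\rm K}$ be the values for the Kerr
black hole with the same $A$ and $J$. If
$J\Omega/\kappa\geq J\Omega_{\rm K}/\kappa_{\rm K}$, then
$\kappa\leq\kappa_{\rm K}$.
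\end{itemize}
\end{corollary}

\begin{pf}
Eliminating $\kappa$ with (\ref{Komar}) turns (\ref{ineq}) into
\[
\left(\frac{8\pi J}{A}-2M\Omega\right)^2+4M^2\left(\frac{4\pi}{A}-\Omega^2\right)\leq1 .
\]
This implies (i), and in Kerr the first term vanishes. The hypothesis in (ii)
is $c\geq0$, so (\ref{final}) gives $z\leq1$.
\end{pf}

We close by indicating the limits of these results. The Komar mass of a horizon
can be negative when heavy matter surrounds it \cite{AP}. In that case
(\ref{ineq}) adds nothing to the strict inequality $8\pi|J|<A$ of Theorem
\ref{main}. The equality statement concerns the data on the horizon, and we
have not proved that the whole exterior is then Kerr. Circularity is used to
reduce null geodesics to a Riemannian problem in a disc, and we do not know
whether it can be dropped. Finally, we leave open whether
$\kappa\leq\kappa_{\rm K}$ holds with no condition on $\Omega$.

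\end{document}
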